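\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{font=\upshape,label=(\arabic*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
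\newcommand{\cS}{\mathcal{S}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Acris}{A_{\cris}}
\newcommand{\Bcris}{B_{\cris}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\Dcris}{D_{\cris}}
\newcommand{\DdR}{D_{\mathrm{dR}}}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\Nh}{\widehat{N}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\pt}{\tilde{p}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Coker}{Coker}

\title{\textsc{Wach modules and the crystalline part of integral Galois cohomology}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textsc{Abstract.}
For any prime $p$, we attach a four-term syntomic complex to the Wach module of a crystalline lattice, by inverting the $q$-integers $[p^n]_q$ instead of $p$.
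We show that it computes the integral Bloch--Kato Selmer groups of the lattice, for arbitrary Hodge--Tate weights and over every layer of the cyclotomic tower.
In each degree, its cohomology is a Yoneda extension group in the category of crystalline lattices, and we determine these groups over any $p$-adic field.
After inverting $p$ we recover a theorem of Abhinandan, now including $p=2$.
For $p\geqslant 3$, we also show that his theorem holds integrally, for his own complex over the ring of Fontaine and Wach, when the weights lie in $[2-p,p-1]$, and that this interval cannot be enlarged.

\section{Introduction}

Let $p$ be a prime, let $\kappa$ be a perfect field of characteristic $p$, and set $O_F:=W(\kappa)$ and $F:=O_F[1/p]$.
Let $T$ be a stable lattice in a crystalline representation $V$ of the absolute Galois group $G_F$.
Three objects of semilinear algebra are attached to $T$, and each comes with a complex.
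The \'etale $(\varphi,\Gamma)$-module of \cite{Fon90} gives the Fontaine--Herr complex, which computes the Galois cohomology of $T$ \cite{Her98}.
The filtered $\varphi$-module $\Dcris(V)$ gives the Bloch--Kato complex, which computes the crystalline part $H^k_f(G_F,V)$ of the cohomology of $V$ \cite{BK90}.
Between the two lies the Wach module $N$ of $T$ \cite{Wac96,Col99,Ber04}.
For $p\geqslant3$, Abhinandan defined a syntomic complex $\cS^\bullet(N)$ and proved in \cite[Theorem 1.2]{Abh24} that
\begin{equation}\label{eq:abh}
H^k(\cS^\bullet(N))[1/p]\iso H^k_f(G_F,V),\qquad k\in\NN.
\end{equation}
The Wach module remembers the lattice, but \eqref{eq:abh} forgets it.
This leads to the following question (see \cite[Remarks 1.10 and 4.4]{Abh24}).

\begin{ques}
Can the crystalline part of the Galois cohomology of $T$ itself be computed from the Wach module, for all Hodge--Tate weights and all primes $p$?
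\end{ques}

In this article we give a positive answer (Theorems \ref{intro:main} and \ref{intro:ext}).
We also find the largest interval of weights around $0$ in which no change of the complex is needed (Theorem \ref{intro:range}).
Our convention is that $\ZZ_p(1)$ has Hodge--Tate weight $1$.

The earlier integral comparisons of this kind restrict the weights.
Bloch and Kato treat the Fontaine--Laffaille range \cite[Section 4]{BK90}, and Iovita and Marmora use Breuil modules of small weights \cite{IM15}.
For non-negative weights, \v{C}oupek, Gazaki and Marmora identify $H^1_f$ of a lattice with an extension group of prismatic $F$-crystals, and with the first syntomic cohomology of an $F$-gauge \cite{CGM26}; see Remark \ref{rem:correction} for their statement on Wach modules.
For $p\geqslant3$ and arbitrary ramification, Du and Zhao construct a complex from Breuil--Kisin modules, with the Eisenstein polynomial inverted in the target of Frobenius \cite[Theorem A]{DZ26}.
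Its first cohomology injects into $H^1_f$, and the map is bijective after inverting $p$, or if the weights are non-negative.
Rational comparisons for $F$-gauges of all weights are due to Bhatt and Lurie \cite[Proposition 6.7.3]{Bha22} and to Pentland \cite{Pen25}.

\subsection{Bloch--Kato Selmer groups}

Let $K/F$ be a finite totally ramified extension, and let $T$ be a stable lattice in a de Rham representation $V$ of $G_K$.
One sets $H^0_f(G_K,V):=V^{G_K}$, defines $H^1_f(G_K,V)$ as the group of classes which become coboundaries in $\Bcris\otimes V$, and sets $H^k_f(G_K,V):=0$ for $k\geqslant2$.
For $k=0,1$, let $H^k_f(G_K,T)\subset H^k(G_K,T)$ be the inverse image of $H^k_f(G_K,V)$, and let $H^k_f(G_K,V/T)\subset H^k(G_K,V/T)$ be its image.
We shall use the notation
\begin{equation}\label{eq:Ht}
\Ht^k_f(G_K,T):=
\begin{cases}
H^k_f(G_K,T), & k=0,1,\\
H^1(G_K,V/T)/H^1_f(G_K,V/T), & k=2,\\
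H^2(G_K,V/T), & k=3,\\
0, & k\geqslant4.
\end{cases}
\end{equation}
The groups in degrees $2$ and $3$ are torsion, so $\Ht^k_f(G_K,T)[1/p]=H^k_f(G_K,V)$ for all $k$.
We write $t_V:=\DdR(V)/\Fil^0\DdR(V)$ for the tangent space.

\subsection{Syntomic complexes and Galois cohomology}

Set $F_n:=F(\zeta_{p^n})$ and $F_\infty:=\bigcup_nF_n$.
For a finite extension $K$ of $F$ inside $F_\infty$, let $\Delta$ be the torsion subgroup of $\Gamma_K:=\Gal(F_\infty/K)$, and fix a topological generator $\gamma$ of a complement of $\Delta$.
Let $A_F^+:=O_F[[\mu]]$ with $\mu=q-1$, where $\varphi(q)=q^p$ and $g(q)=q^{\chi(g)}$ for the cyclotomic character $\chi$.

\subsubsection{Syntomic complex over $R$}

Our coefficient ring is
\[
R:=A_F^+\bigl[1/[p^n]_q : n\geqslant1\bigr],\qquad [p^n]_q:=\tfrac{q^{p^n}-1}{q-1}.
\]
Its $p$-adic completion is the coefficient ring of \'etale $(\varphi,\Gamma)$-modules, while $R/\mu R=F$.

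Let $T$ be a lattice in a representation $V$ of $G_K$ which becomes crystalline over some $F_m$.
It has a Wach module $N$ (Section \ref{subsec:wach}), and we set $N_R:=R\otimes_{A_F^+}N$.
Reduction modulo $\mu$, followed by the projection onto $\Gamma_K$-invariants, is a surjection $\ev\colon N_R\to\Dcris(V)$.
Let $N_R^\circ$ be its kernel; if $V$ is crystalline, then $N_R^\circ=\mu N_R$.
Elements of $N_R$ may have poles at the non-trivial $p$-power roots of unity, and a sum over these poles defines a map $\Res\colon N_R\to t_V$ (Definition \ref{defi:res}).

\begin{defi}\label{intro:defi}
The \emph{syntomic complex over $R$} is the following complex in degrees $0$ to $3$:
\[
\cS_R^\bullet(N)\colon\ N_R^\Delta\longrightarrow (N_R^\circ)^\Delta\oplus N_R^\Delta\longrightarrow (N_R^\circ)^\Delta\xrightarrow{\ \Res\ }t_V,
\]
with differentials $w\mapsto((\gamma-1)w,(1-\varphi)w)$ and $(x,y)\mapsto(1-\varphi)x-(\gamma-1)y$ in degrees $0$ and $1$.
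\end{defi}

Our first main result holds for every prime and all Hodge--Tate weights.

\begin{thm}[Theorem \ref{thm:main}]\label{intro:main}
The complex $\cS_R^\bullet(N)$ is an exact functor of $T$, and there are natural isomorphisms
\[
H^k(\cS_R^\bullet(N))\iso\Ht^k_f(G_K,T),\qquad k\in\NN.
\]
In particular, $H^1(\cS_R^\bullet(N))\cong H^1_f(G_K,T)$, and $H^k(\cS_R^\bullet(N))[1/p]\cong H^k_f(G_K,V)$ for all $k$.
\end{thm}

The proof treats the complex separately modulo $p$ and after inverting $p$.
Modulo $p$ it is the Fontaine--Herr complex (Lemma \ref{lem:modp}).
After inverting $p$, we describe the cokernel of $1-\varphi$ by polar parts (Proposition \ref{prop:polar}) and obtain a quasi-isomorphism to the Bloch--Kato complex (Proposition \ref{prop:rational}).
The two comparisons are tied together by an explicit formula for the inverse of the Bloch--Kato exponential (Proposition \ref{prop:exp}).

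\subsubsection{Extensions of crystalline lattices}

The truncation $\tau_{\leqslant1}\cS_R^\bullet(N)$ has exactly the groups of Bloch and Kato as its cohomology.
Our second main result shows that the groups in degrees $2$ and $3$ also belong to the crystalline part of the cohomology of $T$.
Let $\Ext^k_{\cris}$ denote Yoneda extensions in the category of lattices in crystalline representations of $G_K$, where a short sequence is exact if it is exact as a sequence of $\ZZ_p$-modules.

\begin{thm}[Theorem \ref{thm:ext} and Corollary \ref{cor:duality}]\label{intro:ext}
Let $K/F$ be any finite totally ramified extension, and let $T$ be a lattice in a crystalline representation of $G_K$.
Then $\Ext^k_{\cris}(\ZZ_p,T)\cong\Ht^k_f(G_K,T)$ for all $k$.
Hence, if $K\subset F_\infty$, there are natural isomorphisms
\[
H^k(\cS_R^\bullet(N))\iso\Ext^k_{\cris}(\ZZ_p,T),\qquad k\in\NN.
\]
If $\kappa$ is finite, then $\Ext^k_{\cris}(\ZZ_p,T)$ and $\Ext^{3-k}_{\cris}(\ZZ_p,T^*(1))$ are Pontryagin dual to each other.
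\end{thm}

\begin{rem}
It follows that an exact functor to complexes which computes the integral Bloch--Kato groups in degrees $0$ and $1$ cannot have vanishing $H^2$ (Remark \ref{rem:optimal}).
The theorem also confirms a suspicion expressed in the introduction of \cite{CGM26}, that $\Ext^2_{\cris}(\ZZ_p,T)\to H^2(G_K,T)$ is not injective for the tensor product $T$ of the Tate modules of two elliptic curves with good supersingular reduction (Remark \ref{rem:elliptic}).
\end{rem}

\subsubsection{Syntomic complex over $A_F^+$}

Now let $K=F$, let $V$ be crystalline, and let $N$ be Berger's Wach module of $T$.
Set $\Fil^0N:=\{x\in N:\varphi(x)\in N\}$.
In the form given in \cite[Remark 4.3]{Abh24}, the complex in \eqref{eq:abh} is
\begin{equation}\label{eq:SN}
\cS^\bullet(N)\colon\ \Fil^0N\longrightarrow(\Fil^0N\cap\mu N)\oplus N\longrightarrow\mu N,
\end{equation}
with the differentials of Definition \ref{intro:defi}.
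This makes sense for all $p$.
For $p\geqslant3$, the direct summand $\cS^\bullet(N)^\Delta$ is the complex over the ring $S=(A_F^+)^\Delta$ which appears in \cite[Theorem 1.8]{Abh24}.

\begin{thm}[Proposition \ref{prop:abh}, Theorem \ref{thm:range} and Example \ref{ex:sharp}]\label{intro:range}
\leavevmode
\begin{enumerate}
\item For every $p$, the inclusions $\cS^\bullet(N)\supset\cS^\bullet(N)^\Delta\subset\cS_R^\bullet(N)$ become quasi-isomorphisms after inverting $p$. In particular, \eqref{eq:abh} holds for $p=2$.
\item If $p\geqslant3$ and the weights of $V$ lie in $[2-p,p-1]$, then $H^k(\cS^\bullet(N)^\Delta)\cong H^k_f(G_F,T)$ for $k=0,1$, and $H^2(\cS^\bullet(N)^\Delta)=0$.
\item The conclusion of \textup{(2)} fails for $\ZZ_p(1-p)$ and for $\ZZ_p(p)$. In degree $1$ it also fails for a lattice with weights $\{-1,p\}$, and for a lattice with positive weights.
\end{enumerate}
\end{thm}

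\begin{rem}
By induction of representations, Theorem \ref{intro:main} applies to crystalline lattices over any finite abelian extension of $\QQ_p$ (Remark \ref{rem:shapiro}).
Over a general ramified field there are no Wach modules in the sense used here.
In that case we prove Theorem \ref{intro:ext} with a complex of cochains, and we do not construct a complex out of a module of finite rank.
\end{rem}

\subsection{Outline of the paper}

Section \ref{sec:reps} introduces the period rings, recalls the Fontaine--Herr and Bloch--Kato complexes, and gives a criterion for a complex to compute the groups \eqref{eq:Ht}.
In Section \ref{sec:wach} we study $N_R$, first at $q=1$ and then at the other roots of unity.
Theorems \ref{intro:main}, \ref{intro:ext} and \ref{intro:range} are proved in Sections \ref{subsec:main}, \ref{subsec:ext} and \ref{subsec:range}, respectively.

\section{$p$-adic representations}\label{sec:reps}

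Throughout, $K$ is a finite totally ramified extension of $F$.
A \emph{lattice} is a finite free $\ZZ_p$-module $T$ with a continuous action of $G_K$, and $V:=T[1/p]$.
A submodule of a $\ZZ_p$-module is \emph{saturated} if the quotient has no $p$-torsion.

\subsection{Period rings}\label{subsec:rings}

We refer to \cite{Fon90,Fon94} for the standard rings.
Let $C$ be a completed algebraic closure of $F$, and let $\Ainf:=W(O_C^\flat)$.
We identify $q$ with the Teichm\"uller lift of $(1,\zeta_p,\zeta_{p^2},\ldots)$, and set $t:=\log q\in\Acris$.
Let $A_F\subset W(C^\flat)$ be the $p$-adic completion of $A_F^+[1/\mu]$.
The map $A_F^+\to\Ainf$ is faithfully flat and $A_F\cap\Ainf=A_F^+$, as one checks modulo $p$.
Besides $R$, we use the ring
\[
\Rt:=\Ainf\bigl[1/\varphi^n(\mu):n\geqslant0\bigr].
\]
Both $R$ and $\Rt$ are stable under $\varphi$ and $G_F$, and $\varphi$ is bijective on $\Rt$.
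Since $t/\mu$ is a unit of $\Acris$ \cite[Section 5.2]{Fon94}, the element $[p^n]_q=\varphi^n(\mu)/\mu$ is $p^n$ times a unit of $\Acris$.
So we have $(\varphi,G_F)$-equivariant inclusions
\[
A_F\supset R\subset\Bcris^+,\qquad W(C^\flat)\supset\Rt\subset\Bcris.
\]

Set $\Phi_0:=\mu$ and $\Phi_n:=\varphi^{n-1}([p]_q)$ for $n\geqslant1$.
These elements generate distinct maximal ideals of the principal ideal domain $A_F^+[1/p]$.
The map $\varphi^{-n}\colon A_F^+\to\BdR^+$ sends $q$ to $\zeta_{p^n}\exp(t/p^n)$, and identifies the $\Phi_n$-adic completion of $A_F^+[1/p]$ with $F_n[[t]]$.
In particular, $\varphi^{-n}(\mu)$ is a unit of $\BdR^+$ for $n\geqslant1$.

\begin{lem}\label{lem:rings}
\leavevmode
\begin{enumerate}
\item We have $R/p=A_F/p$, and $R/\mu^j=F[[t]]/t^j$ for $j\geqslant1$.
\item For a finite subgroup $\Delta\subset\Gamma_F$, the functor of $\Delta$-invariants is exact on $R$-modules with a semilinear action of $\Delta$.
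\item The map $1-\varphi\colon\Rt\to\Rt$ is surjective.
\end{enumerate}
\end{lem}
\begin{proof}
Claim (1) holds because $[p^n]_q$ is congruent to $\mu^{p^n-1}$ modulo $p$, and to $p^n$ modulo $\mu$.

For (2), it suffices to find $e\in R$ with $\sum_{g\in\Delta}g(e)=1$, since $x\mapsto\sum_gg(ex)$ is then a functorial projector onto the invariants.
If $p\nmid|\Delta|$, take $e=1/|\Delta|$.
Otherwise $p=2$ and $\Delta=\{\pm1\}$, and we take $e=1/(1+q)$.

For (3), write a given element as $y/\varphi(s)$, with $y\in\Ainf$ and $s$ a power of some $\varphi^n(\mu)$.
Then $c:=\varphi(s)/s$ lies in $\Ainf$, and $(1-\varphi)(b/s)=(cb-\varphi(b))/\varphi(s)$.
The map $b\mapsto cb-\varphi(b)$ is surjective on $\Ainf/p$ because $C^\flat$ is algebraically closed.
By $p$-adic completeness it is surjective on $\Ainf$.
\end{proof}

Let $V$ be a $p$-adic representation of $G_K$.
If $y\in\Rt\otimes V$, then $\varphi^{-n}(y)\in\BdR^+\otimes V$ for all large $n$.
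So we may define a $\QQ_p$-linear and $G_K$-equivariant map
\[
\rho\colon\Rt\otimes V\longrightarrow(\BdR/\BdR^+)\otimes V,\qquad\rho(y):=-\textstyle\sum_{n\geqslant1}\varphi^{-n}(y).
\]
On the image of $1-\varphi$ the sum telescopes:
\begin{equation}\label{eq:telescope}
\rho((1-\varphi)b)=b\bmod\BdR^+\otimes V,\qquad b\in\Rt\otimes V.
\end{equation}

\subsection{Galois cohomology and the Fontaine--Herr complex}

Assume that $K\subset F_\infty$.
Let $\DD(T)$ be the \'etale $(\varphi,\Gamma_K)$-module of a lattice $T$.
It is finite free over $A_F$, and $W(C^\flat)\otimes_{A_F}\DD(T)=W(C^\flat)\otimes T$.
The Fontaine--Herr complex is
\[
\cC^\bullet(T)\colon\ \DD(T)^\Delta\longrightarrow\DD(T)^\Delta\oplus\DD(T)^\Delta\longrightarrow\DD(T)^\Delta,
\]
with the differentials of Definition \ref{intro:defi}.
By \cite[Th\'eor\`eme 2.1]{Her98} and passage to limits, the complexes $\cC^\bullet(T)$, $\cC^\bullet(T)/p^n$, $\cC^\bullet(T)[1/p]$ and $\cC^\bullet(T)\otimes\QQ_p/\ZZ_p$ compute the continuous $G_K$-cohomology of $T$, $T/p^n$, $V$ and $V/T$, compatibly with long exact sequences.

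We need the usual description in degree $1$ (cf.\ \cite[Section I.4]{CC99}).
A cocycle $(x,y)$ corresponds to the extension $\DD(T)\oplus A_Fe$, in which $\Delta$ fixes $e$, $(\gamma-1)e=x$ and $(1-\varphi)e=y$.
If $b\in W(C^\flat)\otimes T$ satisfies $(1-\varphi)b=y$, then $e-b$ is fixed by $\varphi$.
So the class of $(x,y)$ is represented by the continuous cocycle $c(g)=(g-1)(e-b)$.
Explicitly,
\begin{equation}\label{eq:cocycle}
c(g)=(1+\gamma+\cdots+\gamma^{n-1})x-(g-1)b,\qquad\text{if $g$ maps to $\gamma^n\Delta$ with $n\in\NN$}.
\end{equation}
Such elements $g$ are dense in $G_K$.
The same formula holds for $V$ and for $T/p$.

\subsection{Bloch--Kato Selmer groups}\label{subsec:BK}

Let $K$ be arbitrary and let $V$ be de Rham.
The Bloch--Kato complex is
\[
\cD^\bullet(V)\colon\ \Dcris(V)\longrightarrow\Dcris(V)\oplus t_V,\qquad d\longmapsto((1-\varphi)d,\ d\bmod\Fil^0),
\]
in degrees $0$ and $1$.
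By \cite[Proposition 1.17]{BK90}, the same formula gives an exact sequence
\[
0\longrightarrow V\longrightarrow\Bcris\otimes V\longrightarrow(\Bcris\otimes V)\oplus((\BdR/\BdR^+)\otimes V)\longrightarrow0.
\]
The $G_K$-invariants of the last summand are $t_V$: they contain $t_V$, and the Hodge--Tate decomposition bounds their dimension by that of $t_V$.
Taking invariants, we get $H^0(\cD^\bullet(V))=V^{G_K}$ and an isomorphism (cf.\ \cite[Corollary 3.8.4]{BK90})
\[
\exp_f\colon H^1(\cD^\bullet(V))\iso H^1_f(G_K,V).
\]
It sends $(d,\tau)$ to the class of $g\mapsto(g-1)u$, for any $u\in\Bcris\otimes V$ with $(1-\varphi)u=d$ and $u\equiv\tau\bmod\BdR^+\otimes V$.
If $V$ is crystalline, then an extension of $\QQ_p$ by $V$ is crystalline exactly when its class lies in $H^1_f(G_K,V)$.
Since $\cD^\bullet$ is exact on crystalline representations, $H^1_f(G_K,-)$ is right exact on them.

\begin{lem}\label{lem:criterion}
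Let $\cC^\bullet$ be the complex of continuous cochains of $T$, or the Fontaine--Herr complex if $K\subset F_\infty$.
Let $\cE^\bullet\to\cC^\bullet$ be a morphism from a complex of torsion-free $\ZZ_p$-modules in non-negative degrees, such that
\begin{enumerate}
\item $\cE^\bullet/p\to\cC^\bullet/p$ is an isomorphism, and
\item $H^k(\cE^\bullet)[1/p]$ maps isomorphically onto $H^k_f(G_K,V)$ for every $k$.
\end{enumerate}
Then there are natural isomorphisms $H^k(\cE^\bullet)\cong\Ht^k_f(G_K,T)$ for all $k$.
\end{lem}
\begin{proof}
We omit $G_K$ from the notation.
By (1) and d\'evissage, $\cE^\bullet\otimes\QQ_p/\ZZ_p=\cC^\bullet\otimes\QQ_p/\ZZ_p$.
By (2), the long exact sequence of $\cE^\bullet\to\cE^\bullet[1/p]\to\cE^\bullet\otimes\QQ_p/\ZZ_p$ therefore consists of
\begin{multline*}
0\to H^0(\cE^\bullet)\to H^0(V)\to H^0(V/T)\to H^1(\cE^\bullet)\\
\to H^1_f(V)\to H^1(V/T)\to H^2(\cE^\bullet)\to0
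\end{multline*}
and of isomorphisms $H^{k-1}(V/T)\cong H^k(\cE^\bullet)$ for $k\geqslant3$.
As $G_K$ has $p$-cohomological dimension at most $2$, this proves the claim for $k\neq1$.
For $k=1$, apply the five lemma to the map from the sequence above to the exact sequence $H^0(V)\to H^0(V/T)\to H^1_f(T)\to H^1_f(V)\to H^1(V/T)$.
\end{proof}

\section{Wach modules}\label{sec:wach}

In this section $K\subset F_\infty$.
For an $A_F^+$-submodule $L\subset\DD(T)$, we write $\varphi^*L$ for the $A_F^+$-span of $\varphi(L)$.

\subsection{Wach modules and crystalline representations}\label{subsec:wach}

\begin{defi}\label{defi:wach}
A \emph{Wach module} of a lattice $T$ is a $\Gamma_K$-stable finite free $A_F^+$-submodule $N\subset\DD(T)$ with $A_F\otimes_{A_F^+}N=\DD(T)$, such that for some $m\geqslant1$ with $K\subset F_m$:
\begin{enumerate}
\item $\Gamma_{F_m}$ acts trivially on $N/\mu N$;
\item $(\varphi^*N)[1/[p^m]_q]=N[1/[p^m]_q]$.
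\end{enumerate}
\end{defi}

The following existence results are our main input from integral $p$-adic Hodge theory.

\begin{thm}[{\cite[Sections II--III]{Ber04}, \cite[Corollary 3.3.8]{KR09}}]\label{thm:existence}
Let $K=F_m$ with $m\geqslant1$, or let $K=F$ and $m=1$.
Consider finite free $A_F^+$-modules $N$ with an isomorphism $(A_F^+\otimes_{\varphi,A_F^+}N)[1/\Phi_m]\cong N[1/\Phi_m]$ and a commuting continuous semilinear action of $\Gamma_K$ which is trivial on $N/\mu N$.
Extension of scalars to $A_F$ induces an equivalence between such modules and lattices in crystalline representations of $G_K$.
\end{thm}

For $K=F$, we denote by $N(T)$ the module corresponding to $T$.
We have $N(T(r))=\mu^{-r}N(T)(r)$.
The elementary divisors of $\varphi^*N(T)[1/p]$ relative to $N(T)[1/p]$ are the $[p]_q^{-r}$, where $r$ runs through the Hodge--Tate weights of $V$ \cite[Section III]{Ber04}.

Now let $T$ be a lattice for $G_K$ such that $V$ becomes crystalline over $F_m\supset K$, and let $N\subset\DD(T)$ correspond to its restriction to $G_{F_m}$.
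For $g\in\Gamma_K$, the module $g(N)$ has the same properties and the same extension to $A_F$, so $g(N)=N$ by full faithfulness.
Thus $N$ is a Wach module of $T$.
Conversely, Lemma \ref{lem:expansion} will show that every lattice with a Wach module arises in a representation which becomes crystalline over some $F_m$.

For the rest of this section, fix $T$, $N$ and $m$ as in Definition \ref{defi:wach}, and set
\[
s:=\mu\,\varphi(\mu)\cdots\varphi^{m-1}(\mu).
\]
Then $\varphi(s)=[p^m]_q\,s$ and $sR=\mu^mR$.
The module $N_R=R\otimes_{A_F^+}N\subset\DD(T)$ is stable under $\varphi$ and $\Gamma_K$, and it is spanned over $R$ by $\varphi^n(N)$ for each $n\geqslant0$.

\begin{lem}\label{lem:comparison}
Inside $W(C^\flat)\otimes T$ we have $\Ainf[1/s]\otimes_{A_F^+}N=\Ainf[1/s]\otimes T$.
In particular, $\Rt\otimes_RN_R=\Rt\otimes T$.
\end{lem}
\begin{proof}
We adapt the argument of \cite[Lemma 4.26]{BMS18}.
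For large $h$, the module $L:=s^{-h}N$ satisfies $L\subset\varphi^*L$, so $\widetilde L:=\Ainf\otimes_{A_F^+}L$ is stable under $\varphi^{-1}$.
Let $v\in T$ and $n\geqslant1$.
Choose a non-zero $\varpi\in O_C^\flat$ such that $[\varpi]v$ lies in $\widetilde L$ modulo $p^n$.
Since $\varphi(v)=v$, the same holds for $[\varpi^{1/p^k}]v$ for every $k$.
Letting $k\to\infty$, we see that the first $n$ Witt components of the coordinates of $v$, in a basis of $L$, lie in $O_C^\flat$.
Hence $T\subset\widetilde L$.
The same argument for $T^*$ and the dual of $N$ gives the opposite inclusion after inverting $s$.
\end{proof}

From now on we also regard $N_R$ as a subgroup of $\Rt\otimes V\subset\Bcris\otimes V\subset\BdR\otimes V$.

\subsection{Expansion at $q=1$}

Inside $\BdR^+\otimes_{A_F^+}N\subset\BdR\otimes V$, consider
\[
\Nh:=F[[t]]\otimes_{A_F^+}N=\varprojlim_jN_R/\mu^jN_R,\qquad\BB:=\Bcris^+\otimes_{A_F^+}N.
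\]
Both contain $N_R[1/p]$, are stable under $G_K$, and carry a Frobenius extending that of $N_R$.
The next lemma is a form of the comparison of Wach and Berger between $N/\mu N$ and $\Dcris$ \cite{Wac96,Ber04}.
We prove it by Dwork's trick, because we need the congruence in (3).

\begin{lem}\label{lem:expansion}
Set $D:=\Nh^{\Gamma_{F_m}}$, and let $j$ be sufficiently large.
\begin{enumerate}
\item We have $\Nh=F[[t]]\otimes_FD$.
\item We have $D=(\Bcris\otimes V)^{G_{F_m}}\subset\BB$, compatibly with Frobenius. In particular, $V$ is crystalline over $F_m$ and $\Dcris(V)=D^{\Gamma_K}$.
\item If $y\in N_R[1/p]$ and $d\in D$ satisfy $y-d\in t^j\Nh$, then $y-d\in t^j\BB$.
\item The map $1-\varphi$ is bijective on $t^j\BB$.
\end{enumerate}
\end{lem}
\begin{proof}
An element $\gamma'\in\Gamma_{F_m}$ of infinite order acts on the quotients $t^i\Nh/t^{i+1}\Nh$ by the pairwise distinct scalars $\chi(\gamma')^i$.
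So $\Nh^{\gamma'=1}\to\Nh/t\Nh=N_R/\mu N_R$ is an isomorphism.
It is $(\varphi,\Gamma_K)$-equivariant, so its source equals $D$, and $\varphi$ is bijective on $D$.
This proves (1).

The Frobenius of $\BB$ maps the $p$-adically complete module $\Acris\otimes N$ into $p^{-c}\Acris\otimes N$ for some $c$.
As $\varphi(t^j)=p^jt^j$, the geometric series inverts $1-\varphi$ on $t^j\BB$ for $j>c$.
This proves (4).
For the same reason, $f\mapsto f-\varphi f\varphi^{-1}$ is bijective on $\Hom_F(D,t^j\BB)$ for large $j$.
Therefore the $\varphi$-equivariant map
\[
D\longrightarrow\Nh/t^j\Nh=N_R/\mu^jN_R\longrightarrow\BB/t^j\BB
\]
has a unique $F$-linear and $\varphi$-equivariant lift $\sigma\colon D\to\BB$.
By uniqueness, $\sigma$ does not depend on $j$.
In $\BdR^+\otimes N$, the elements $\sigma(d)$ and $d$ agree modulo every power of $t$, so $\sigma(d)=d$.
This proves (3), and it shows that $D\subset(\Bcris\otimes V)^{G_{F_m}}$ compatibly with Frobenius.
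Since $\dim_FD=\dim_{\QQ_p}V$, the inclusion is an equality.
\end{proof}

The group $\Gamma_K$ acts on $D$ through a finite quotient.
We define
\[
\ev\colon N_R\longrightarrow N_R/\mu N_R=D\longrightarrow D^{\Gamma_K}=\Dcris(V),\qquad N_R^\circ:=\operatorname{Ker}(\ev),
\]
where the second arrow is the average over that quotient.
The map $\ev$ commutes with $\varphi$ and kills $(\gamma-1)N_R$.
By Lemma \ref{lem:rings}(2), $N_R^\Delta\to D^\Delta$ is surjective, so we have an exact sequence
\begin{equation}\label{eq:ev}
0\longrightarrow(N_R^\circ)^\Delta\longrightarrow N_R^\Delta\xrightarrow{\ \ev\ }\Dcris(V)\longrightarrow0.
\end{equation}

\begin{prop}\label{prop:exact}
The module $N_R$ depends only on $T$, and $T\mapsto N_R$ is an exact functor on lattices which have a Wach module.
\end{prop}
\begin{proof}
We have $A_F\cap\Rt=R[1/\mu]$ and $R[1/\mu]\cap\BdR^+=R$.
By Lemma \ref{lem:expansion}, $\BdR^+\otimes_RN_R=\BdR^+\otimes_KD_{\mathrm{dR}}(V)$.
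Using Lemma \ref{lem:comparison} and a basis of $N$, we obtain
\[
N_R=\{x\in\DD(T)\cap(\Rt\otimes T): x\in\BdR^+\otimes_K\DdR(V)\}.
\]
This description is functorial in $T$.
Exactness can be checked after the faithfully flat base change $R\to\Rt\times\BdR^+$, where it follows from the exactness of $\Rt\otimes T$ and of $\DdR(V)$.
\end{proof}

\subsection{Polar parts and the residue}

For $n\geqslant0$, set $E_n:=F_n((t))\otimes_{A_F^+}N=F_n((t))\otimes_FD\subset\BdR\otimes V$.
Let $P$ be the image of $\bigcup_nE_n$ in $(\BdR/\BdR^+)\otimes V$.
Since $\varphi^n(N)$ spans $N_R$, the map $\varphi^{-n}$ sends a basis of $N$ to an $F_n((t))$-basis of $E_n$.
In particular, $\rho(N_R)\subset P$.

\begin{prop}\label{prop:polar}
Let $j$ be a sufficiently large multiple of $m$.
Then $t^j\Nh\subset\BdR^+\otimes V$, and the following sequence is exact:
\[
0\longrightarrow\mu^jN_R[1/p]\xrightarrow{\ 1-\varphi\ }\mu^jN_R[1/p]\xrightarrow{\ \rho\ }P\longrightarrow0.
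\]
\end{prop}
\begin{proof}
Write $j=mh$ and set $L:=s^hN$, so that $R\otimes_{A_F^+}L=\mu^jN_R$.
For large $h$ we have $\varphi(L)\subset[p]_qL$.
Then $\varphi^k(L)\subset(p,\mu)^kL$ for all $k$, so $1-\varphi$ is bijective on $L$.

For $n\geqslant0$, let $L_n$ be the $F_n[[t]]$-span of $\varphi^{-n}(L)$; it is a lattice in $E_n$.
From $\varphi(L)\subset L$ we get $L_n\subset L_{n+1}$.
For $n\geqslant m$ the element $\varphi^{-n}(s)$ is a unit of $\BdR^+$, so by Lemma \ref{lem:comparison} a basis of $L_n$ is a $\BdR^+$-basis of $\BdR^+\otimes V$.
Thus $L_n=E_n\cap(\BdR^+\otimes V)$ for $n\geqslant m$.
It follows that $t^j\Nh=L_0\subset\BdR^+\otimes V$, and that $P=\varinjlim_nE_n/L_n$.

The module $\mu^jN_R[1/p]$ is obtained from $L[1/p]$ by inverting the $\Phi_n$ with $n\geqslant1$.
Decomposition into polar parts gives an isomorphism
\[
\mu^jN_R[1/p]/L[1/p]\iso\textstyle\bigoplus_{n\geqslant1}E_n/L_n,\qquad x\longmapsto(\varphi^{-n}(x))_{n\geqslant1}.
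\]
The first component of $\varphi(x)$ is the class of $x$, which vanishes since $x\in L_0\subset L_1$.
So $\varphi$ acts on the direct sum as the shift $(x_1,x_2,\ldots)\mapsto(0,x_1,x_2,\ldots)$ along the transition maps.
Hence $1-\varphi$ is injective on it, and the sum of the components identifies the cokernel with $\varinjlim_nE_n/L_n=P$.
This sum is $-\rho$.
As $1-\varphi$ is bijective on $L[1/p]$, the snake lemma completes the proof.
\end{proof}

By the first claim of the proposition, $P$ is a quotient of $F_\infty[t,t^{-1}]\otimes_FD$.
The latter is a direct sum of finite-dimensional irreducible continuous representations of $\Gamma_K$ over $F$, and its invariants are $(F_m\otimes_FD)^{\Gamma_K}=\DdR(V)$.
So $P$ is also such a direct sum, and $P^{\Gamma_K}=t_V$.
Let $\pr\colon P\to t_V$ be the equivariant projection; it takes the constant term in $t$ and averages it over $\Gamma_K$.
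The map $\gamma-1$ is bijective on every non-trivial irreducible summand of $P^\Delta$, so we have an exact sequence
\begin{equation}\label{eq:P}
0\longrightarrow t_V\longrightarrow P^\Delta\xrightarrow{\ \gamma-1\ }P^\Delta\xrightarrow{\ \pr\ }t_V\longrightarrow0.
\end{equation}

\begin{defi}\label{defi:res}
The \emph{residue} is the map $\Res:=\pr\circ\rho\colon N_R[1/p]\to t_V$.
\end{defi}

By equivariance and by \eqref{eq:telescope}, for $x\in N_R[1/p]$ we have
\begin{equation}\label{eq:res}
\Res((\gamma-1)x)=0,\qquad\Res((1-\varphi)x)=\ev(x)\bmod\Fil^0\DdR(V).
\end{equation}

\section{Syntomic complexes and Galois cohomology}

\subsection{Syntomic complex over $R$}\label{subsec:main}

We keep the notation of Section \ref{sec:wach}.
By \eqref{eq:res}, Definition \ref{intro:defi} does define a complex.
The inclusion $N_R\subset\DD(T)$ in degrees $0,1,2$, and the zero map in degree $3$, give a morphism
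\begin{equation}\label{eq:toHerr}
\cS_R^\bullet(N)\longrightarrow\cC^\bullet(T).
\end{equation}

\begin{thm}\label{thm:main}
Let $p$ be any prime, let $K\subset F_\infty$ be finite over $F$, and let $T$ be a lattice in a representation of $G_K$ which becomes crystalline over some $F_m$.
Let $N$ be a Wach module of $T$.
Then $\cS_R^\bullet(N)$ is termwise an exact functor of $T$, and \eqref{eq:toHerr} induces natural isomorphisms
\[
H^k(\cS_R^\bullet(N))\iso\Ht^k_f(G_K,T),\qquad k\in\NN.
\]
\end{thm}
\begin{proof}
Exactness follows from Proposition \ref{prop:exact}, Lemma \ref{lem:rings}(2) and \eqref{eq:ev}, since $\Dcris(V)$ and $t_V$ are exact on the representations considered.
For the second claim we apply Lemma \ref{lem:criterion}.
Its first hypothesis is Lemma \ref{lem:modp} below, and its second hypothesis follows from Propositions \ref{prop:rational} and \ref{prop:exp}.
\end{proof}

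\subsubsection{Comparison modulo $p$}

\begin{lem}\label{lem:modp}
The morphism \eqref{eq:toHerr} is an isomorphism modulo $p$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:rings}(1), $N_R/p=\DD(T)/p$.
By Lemma \ref{lem:rings}(2), it follows that $N_R^\Delta/p=\DD(T)^\Delta/p$.
Multiplication by $p$ is bijective on $\Dcris(V)$, so \eqref{eq:ev} gives $(N_R^\circ)^\Delta/p=N_R^\Delta/p$.
Finally, $t_V/p=0$.
\end{proof}

\subsubsection{Comparison after inverting $p$}

By \eqref{eq:res}, the formulas
\[
\lambda^0(w):=\ev(w),\qquad\lambda^1(x,y):=(\ev(y),\Res(y))
\]
define a morphism of complexes $\lambda\colon\cS_R^\bullet(N)[1/p]\to\cD^\bullet(V)$.
Fix $j\geqslant1$ for which Lemma \ref{lem:expansion} and Proposition \ref{prop:polar} hold, and set
\[
U:=(\mu^jN_R)^\Delta[1/p],\qquad X:=(N_R^\circ)^\Delta[1/p]/U,\qquad Y:=N_R^\Delta[1/p]/U.
\]
Since $Y=(\bigoplus_{0\leqslant i<j}t^iD)^\Delta$, we have a $(\varphi,\gamma)$-stable decomposition $Y=X\oplus\Dcris(V)$, and $\gamma-1$ is bijective on $X$.

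\begin{prop}\label{prop:rational}
The morphism $\lambda$ is a quasi-isomorphism.
\end{prop}
\begin{proof}
Consider the subcomplex $\mathcal U^\bullet:=[U\to U\oplus U\to U\to t_V]$ of $\cS_R^\bullet(N)[1/p]$.
It is mapped by $\lambda$ to the subcomplex $t_V[-1]$ of $\cD^\bullet(V)$.
By Proposition \ref{prop:polar}, applying $\rho$ to the second summand in degree $1$ and to the term in degree $2$ gives a surjection
\[
\mathcal U^\bullet\longrightarrow\bigl[0\longrightarrow P^\Delta\xrightarrow{\ 1-\gamma\ }P^\Delta\xrightarrow{\ \pr\ }t_V\bigr].
\]
Its kernel is $[U\to U\oplus(1-\varphi)U\to(1-\varphi)U]$, which is acyclic because $1-\varphi$ is injective on $U$.
By \eqref{eq:P}, the map $\lambda\colon\mathcal U^\bullet\to t_V[-1]$ is therefore a quasi-isomorphism.

On the quotients, $\lambda$ induces the projection
\[
[Y\to X\oplus Y\to X]\longrightarrow\bigl[\Dcris(V)\xrightarrow{\ 1-\varphi\ }\Dcris(V)\bigr].
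\]
Its kernel $[X\to X\oplus X\to X]$ is acyclic because $\gamma-1$ is bijective on $X$.
The claim follows.
\end{proof}

The next formula is in the spirit of the descriptions of the exponential through the maps $\varphi^{-n}$ in \cite{Ber03,Nak14}.
Here it has a short proof, because $\Rt$ is a subring of both $W(C^\flat)$ and $\Bcris$.

\begin{prop}\label{prop:exp}
The map $H^k(\cS_R^\bullet(N))[1/p]\to H^k(G_K,V)$ induced by \eqref{eq:toHerr} equals $H^0(\lambda)$ for $k=0$.
For $k=1$, it sends the class of $(x,y)$ to
\[
-\exp_f(\ev(y),\Res(y)).
\]
\end{prop}
\begin{proof}
A cocycle $w$ of degree $0$ lies in $\Nh^{\Gamma_K}=\Dcris(V)$, so $w=\ev(w)$ in $\BdR\otimes V$.
This proves the first claim.

Let $(x,y)$ be a cocycle of degree $1$.
Since $\gamma-1$ is surjective on $X$, after adding a coboundary we may assume that $x\in U$.
Then $(\gamma-1)y=(1-\varphi)x$ lies in $U$, so the image of $y$ in $Y$ is fixed by $\gamma$ and equals $d:=\ev(y)$.
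By Lemma \ref{lem:expansion}(3) and (4), there is a unique $z\in t^j\BB$ with
\[
(1-\varphi)z=y-d.
\]
By uniqueness, $z$ is fixed by the inverse image of $\Delta$ in $G_K$.
The elements $x$ and $(\gamma-1)z$ of $t^j\BB$ have the same image under $1-\varphi$, so $x=(\gamma-1)z$.

By Lemma \ref{lem:rings}(3), there is $b\in\Rt\otimes V$ with $(1-\varphi)b=y$.
Set $u:=b-z\in\Bcris\otimes V$.
Formula \eqref{eq:cocycle} is an identity in $\Rt\otimes V$, hence in $\Bcris\otimes V$, where it reads
\begin{equation}\label{eq:cu}
c(g)=(g-1)z-(g-1)b=-(g-1)u
\end{equation}
for $g$ in a dense subset of $G_K$.
We have $(1-\varphi)u=d$.
Moreover, $t^j\BB\subset\BdR^+\otimes V$ by Proposition \ref{prop:polar}, so \eqref{eq:telescope} shows that the class of $u$ modulo $\BdR^+\otimes V$ is $\rho(y)$.
This class lies in $P^\Delta$, and $(\gamma-1)\rho(y)=\rho((1-\varphi)x)=0$.
By \eqref{eq:P} it lies in $t_V$, so $\rho(y)=\Res(y)$.
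Thus $g\mapsto(g-1)u$ is a continuous cocycle with values in $V$ which represents $\exp_f(\ev(y),\Res(y))$.
By continuity, \eqref{eq:cu} holds for all $g\in G_K$.
\end{proof}

\begin{rem}\label{rem:shapiro}
Let $K'/F$ be a finite extension contained in an unramified extension of some $F_m$, and let $T'$ be a crystalline lattice for $G_{K'}$.
The representation induced from $T'[1/p]$ to $G_F$ becomes crystalline over an unramified extension of $F_m$, hence over $F_m$.
By Shapiro's lemma, Theorem \ref{thm:main} for the induced lattice computes $\Ht^k_f(G_{K'},T')$.
This covers all finite abelian extensions $K'$ of $\QQ_p$.
\end{rem}

\begin{rem}
The restriction to $p\geqslant3$ in \cite{Abh24} comes from the descent of Wach modules to $(A_F^+)^\Delta$, which is left open for $p=2$ in \cite[Remark 1.10]{Abh24}.
That descent fails: for $N=N(\ZZ_2(1))$, the element $-1\in\Delta$ acts by $-1$ on $N/(1+q)N\cong O_F$, so $N^\Delta$ does not generate $N$.
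Over $R$ the difficulty disappears, as $1+q$ is a unit.
\end{rem}

\subsection{Extensions of crystalline lattices}\label{subsec:ext}

In this section $K$ is any finite totally ramified extension of $F$.

\begin{thm}\label{thm:ext}
For a lattice $T$ in a crystalline representation of $G_K$, there are natural isomorphisms $\Ext^k_{\cris}(\ZZ_p,T)\cong\Ht^k_f(G_K,T)$ for all $k\in\NN$.
\end{thm}

We use a Hochschild complex.
Let $\cO$ be the ring of functions $G_K\to\ZZ_p$ of the form $g\mapsto\ell(gv)$, where $v$ is a vector in a crystalline representation and $\ell$ is a $\QQ_p$-linear form on it.
Under right translation, $\cO$ is a filtered union of crystalline lattices.
It is saturated in the ring $\mathrm C(G_K,\ZZ_p)$ of continuous functions.
So
\[
\cC^k_{\cris}(T):=\cO^{\otimes k}\otimes T
\]
is a saturated submodule of the module $\mathrm C(G_K^k,T)$ of continuous cochains; it consists of the $T$-valued functions in $\cO[1/p]^{\otimes k}\otimes V$.
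For $f\in\cO$, the function $(g,h)\mapsto f(gh)$ lies in $\cO[1/p]^{\otimes2}$.
It follows that $\cC^\bullet_{\cris}(T)$ is a subcomplex of the continuous cochain complex, and that these subcomplexes are preserved by cup products.
We denote its cohomology by $H^k_{\cris}(T)$.

\begin{proof}[Proof of Theorem \ref{thm:ext}]
By Lemma \ref{lem:dense} below, $\cO/p=\mathrm C(G_K,\FF_p)$.
So $\cC^\bullet_{\cris}(T)/p$ is the complex of continuous cochains of $T/p$.
The theorem now follows from Lemma \ref{lem:efface} and Lemma \ref{lem:criterion}.
\end{proof}

\begin{lem}\label{lem:efface}
For all $k$, we have $H^k_{\cris}(T)\cong\Ext^k_{\cris}(\ZZ_p,T)$, and $H^k_{\cris}(T)[1/p]$ maps isomorphically onto $H^k_f(G_K,V)$.
\end{lem}
\begin{proof}
The functor $\cC^\bullet_{\cris}$ is exact, so the $H^k_{\cris}$ form a cohomological functor with $H^0_{\cris}(T)=T^{G_K}$.
Regard $I:=\cO\otimes T$ as a module of functions $G_K\to T$, on which $G_K$ acts by right translation only.
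The map $T\to I$ sending $v$ to $(h\mapsto hv)$ is equivariant, and evaluation at $1$ splits it as a map of $\ZZ_p$-modules.
Let $c\in\cC^k_{\cris}(T)$ be a cocycle with $k\geqslant1$, and define $b\in\cO^{\otimes(k-1)}\otimes I$ by
\[
b(g_1,\ldots,g_{k-1})(h):=c(h,g_1,\ldots,g_{k-1}).
\]
The cocycle relation says that $(db)(g_1,\ldots,g_k)(h)=h\,c(g_1,\ldots,g_k)$.
The cochain $b$ lies in $\cC^{k-1}_{\cris}(T')$ for some crystalline lattice $T'$ with $T\subset T'\subset I$, and $T'/T$ is again a crystalline lattice.
Thus every class of positive degree is killed by an admissible monomorphism $T\to T'$.
Consequently
\begin{equation}\label{eq:satellite}
H^{k}_{\cris}(T)=\varinjlim_{T\to T'}\Coker\bigl(H^{k-1}_{\cris}(T')\to H^{k-1}_{\cris}(T'/T)\bigr),\qquad k\geqslant1.
\end{equation}
In other words, the $H^k_{\cris}$ are the iterated right satellites of $T\mapsto\Hom_{G_K}(\ZZ_p,T)$ (cf.\ \cite{Buc60}).
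The same holds for the Yoneda groups, since a Yoneda class is killed by the first arrow of any extension representing it.
This proves the first claim.

The second claim now follows for $k\leqslant1$ from Section \ref{subsec:BK}.
For $k=2$, the cokernels in \eqref{eq:satellite} are torsion because $H^1_f(G_K,-)$ is right exact on crystalline representations.
For $k>2$ they are torsion by induction.
\end{proof}

For finite $\kappa$, the next lemma also follows from the existence of crystalline lifts of mod $p$ representations \cite{EG23}.
We give an argument for any $\kappa$, based on Proposition \ref{prop:exp}.

\begin{lem}\label{lem:dense}
We have $\cO/p=\mathrm C(G_K,\FF_p)$.
\end{lem}
\begin{proof}
Crystalline representations of $G_F$ restrict to crystalline representations of $G_K$, so we may assume that $K=F$.
Let $J\subset G_F$ be the intersection of the kernels of all crystalline representations.
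The algebra $\cO[1/p]$ contains the constants and separates the points of $G_F/J$.
By the $p$-adic Stone--Weierstrass theorem \cite{Kap50} it is dense in $\mathrm C(G_F/J,\QQ_p)$, so $\cO/p=\mathrm C(G_F/J,\FF_p)$.
We must show that $J=1$.

The group $J$ fixes $F_\infty$ and all unramified extensions of $F$.
For each $n$, it also fixes the $p$-torsion of the Lubin--Tate formal group over $\ZZ_p$ with $[p](X)=pX+X^{p^n}$, whose Tate module is crystalline.
So $J$ fixes the maximal tamely ramified extension, and is a pro-$p$ group.

Let $T$ be a crystalline lattice and $N:=N(T)$.
For $y\in\DD(T)$, choose $b\in W(C^\flat)\otimes T$ with $(1-\varphi)b=y$, and define $c_y\colon J\to T$ by $c_y(g):=(g-1)b$.
The map $c_y$ is independent of $b$ and is $\ZZ_p$-linear in $y$.
It vanishes for $y\in(1-\varphi)\DD(T)$.
We extend the notation to $\DD(T)[1/p]$ by linearity, and claim that $c_y=0$ for all $y$.

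Since $N[1/\mu]$ is $p$-adically dense in $\DD(T)$, it suffices to treat $y\in\mu^{-h}N[1/p]$ for $h\geqslant0$.
Choose $j\geqslant1$ with $\varphi(\mu^jN)\subset[p]_q\mu^jN$, so that $1-\varphi$ is bijective on $\mu^jN$.
Then $c_y$ depends only on the image of $y$ in
\[
\mu^{-h}N[1/p]/\mu^jN[1/p]=\textstyle\bigoplus_{-h\leqslant i<j}t^iD,
\]
and we may assume that this image lies in one summand $t^iD$.
Replace $T$ by $T(-i)$, $N$ by $\mu^iN(-i)$ and $j$ by $j-i$.
This does not change $c_y$, and reduces us to $i=0$.
After averaging, $y\in N[1/p]$ is fixed by $\Delta$, and $(\gamma-1)y=(1-\varphi)x$ for some $x\in(\mu^jN)^\Delta[1/p]$.
Then $(x,y)$ is a cocycle of $\cS_R^\bullet(N)[1/p]$.
By Proposition \ref{prop:exp} the corresponding extension is crystalline, so $J$ acts trivially on it.
By \eqref{eq:cocycle} with $n=0$, this means that $c_y=0$.

By the claim and \eqref{eq:cocycle}, the restriction $H^1(G_F,T/p)\to H^1(J,T/p)$ is zero for every crystalline lattice $T$.
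Passing to the colimit over the lattices in $\cO$, the first arrow in
\[
H^1(G_F,\mathrm C(G_F/J,\FF_p))\longrightarrow H^1(J,\mathrm C(G_F/J,\FF_p))\longrightarrow H^1(J,\FF_p)
\]
is zero, where the second arrow is evaluation at $1$.
The composite is an isomorphism by Shapiro's lemma.
Hence $H^1(J,\FF_p)=0$, and the pro-$p$ group $J$ is trivial.
\end{proof}

\begin{cor}\label{cor:duality}
Let $T$ be a lattice in a crystalline representation of $G_K$.
\begin{enumerate}
\item There is a natural exact sequence
\[
0\longrightarrow\frac{H^1(G_K,T)}{H^1_f(G_K,T)}\otimes\QQ_p/\ZZ_p\longrightarrow\Ext^2_{\cris}(\ZZ_p,T)\longrightarrow H^2(G_K,T)_{\mathrm{tors}}\longrightarrow0.
\]
\item If $\kappa$ is finite, then for $k=0,1$ the cup product
\[
\Ext^k_{\cris}(\ZZ_p,T^*(1))\times\Ext^{3-k}_{\cris}(\ZZ_p,T)\longrightarrow\Ext^3_{\cris}(\ZZ_p,\ZZ_p(1))\cong\QQ_p/\ZZ_p
\]
is a perfect pairing between a compact and a discrete group.
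\end{enumerate}
\end{cor}
\begin{proof}
Under Theorem \ref{thm:ext}, the map $\Ext^2_{\cris}(\ZZ_p,T)\to H^2(G_K,T)$ is induced by the connecting map $H^1(G_K,V/T)\to H^2(G_K,T)$.
The image of the latter is the torsion subgroup, and its kernel is $H^1(G_K,T)\otimes\QQ_p/\ZZ_p$.
This gives (1).

In degrees $2$ and $3$, the isomorphisms of Theorem \ref{thm:ext} come from connecting maps, which commute with cup products up to sign.
So the pairing in (2) is induced, up to sign, by Tate's perfect pairing
\[
H^k(G_K,T^*(1))\times H^{2-k}(G_K,V/T)\longrightarrow H^2(G_K,\QQ_p/\ZZ_p(1))=\QQ_p/\ZZ_p.
\]
This settles $k=0$.
For $k=1$, we use in addition that $H^1_f(G_K,T^*(1))$ and $H^1_f(G_K,V/T)$ are exact annihilators of each other \cite[Proposition 3.8]{BK90}.
\end{proof}

\begin{rem}\label{rem:optimal}
Let $(H^k)$ be any cohomological functor on crystalline lattices with $H^1(T)\cong H^1_f(G_K,T)$ naturally in $T$.
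For $k=2$, the cokernels in \eqref{eq:satellite} inject compatibly into $H^2(T)$, so $H^2(T)$ contains $\Ht^2_f(G_K,T)$.
For finite $\kappa$ this group is infinite already for $T=\ZZ_p$, being dual to $H^1_f(G_K,\ZZ_p(1))$.
Thus $\cS_R^\bullet(N)$ has the smallest $H^2$ which an exact construction can have.
\end{rem}

\begin{rem}\label{rem:elliptic}
Let $\kappa$ be finite, and let $T$ be the tensor product of the Tate modules of two elliptic curves over $K$ with good reduction.
Then $V^*(1)$ has weights $-1,0,0,1$, so $\dim H^1_f(G_K,V^*(1))\geqslant[K:\QQ_p]$.
By Corollary \ref{cor:duality}, the kernel of $\Ext^2_{\cris}(\ZZ_p,T)\to H^2(G_K,T)$ contains $(\QQ_p/\ZZ_p)^{[K:\QQ_p]}$.
We draw no conclusion about the cycle class map which motivates this question in \cite{CGM26}.
\end{rem}

\subsection{Syntomic complex over $A_F^+$}\label{subsec:range}

In this section $K=F$, the representation $V$ is crystalline, and $N=N(T)$.
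So $m=1$, $s=\mu$ and $D=\Dcris(V)$.
By Lemma \ref{lem:comparison}, for $n\geqslant1$ the map $\varphi^{-n}$ sends a basis of $N$ to a basis of $\BdR^+\otimes V$.
Hence $\Res$ vanishes on $N$, and the $\Delta$-invariants of \eqref{eq:SN} form a subcomplex of $\cS_R^\bullet(N)$.
For $x\in N$, the element $\varphi(x)\in N[1/[p]_q]$ lies in $N$ exactly when it has no pole along $\Phi_1$.
Applying $\varphi^{-1}$, we get
\begin{equation}\label{eq:fil}
\Fil^0N=N\cap(\BdR^+\otimes V).
\end{equation}

\subsubsection{Rational comparison}

\begin{prop}\label{prop:abh}
For every prime $p$, the inclusions $\cS^\bullet(N)\supset\cS^\bullet(N)^\Delta\subset\cS_R^\bullet(N)$ become quasi-isomorphisms after inverting $p$.
\end{prop}
\begin{proof}
For large $j$ we have $\mu^jN\subset\Fil^0N$, and $1-\varphi$ is bijective on $\mu^jN$.
So the subcomplex $[\mu^jN\to\mu^jN\oplus\mu^jN\to\mu^jN]$ of $\cS^\bullet(N)$ is acyclic.
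The image of $\Fil^0N[1/p]$ in $N[1/p]/\mu^j=\bigoplus_{0\leqslant i<j}t^iD$ is stable under $\gamma$, so by \eqref{eq:fil} it equals $\bigoplus_it^i\Fil^{-i}D$.
After inverting $p$, the quotient complex is thus a direct sum indexed by $0\leqslant i<j$.
The summands with $i\geqslant1$ are acyclic, since $\gamma-1$ acts on them by a non-zero scalar.
The summand with $i=0$ is $[\Fil^0D\xrightarrow{1-\varphi}D]$.
The group $\Delta$ acts trivially on it, and its inclusion into $\cD^\bullet(V)$ is a quasi-isomorphism.
This proves the claim for the first inclusion, and shows that $\lambda$ restricts to a quasi-isomorphism on $\cS^\bullet(N)^\Delta[1/p]$.
We conclude by Proposition \ref{prop:rational}.
\end{proof}

\subsubsection{Integral comparison}

From now on $p\geqslant3$, so $\Delta\cong\FF_p^\times$ and $\chi(\gamma)$ generates $1+p\ZZ_p$.
We use the following facts from \cite[Section 2.1 and Theorem 1.6]{Abh24}.
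Set $\pt:=\sum_{a\in\FF_p}q^{[a]}$ and $\mu_0:=\pt-p$.
Up to units of $A_F^+$, these elements are $[p]_q$ and $\mu^{p-1}$.
We have $S:=(A_F^+)^\Delta=O_F[[\mu_0]]$ and $\varphi(\mu_0)S=\mu_0\pt^{p-1}S$.
The $S$-module $M:=N^\Delta$ is free, $A_F^+\otimes_SM=N$, and $(\mu N)^\Delta=\mu_0M$.

Let $M'$ be the $S$-span of $\varphi(M)$, and set $\Fil^0M:=M\cap\Fil^0N$ and $\nabla_0:=(\gamma-1)/\mu_0$.
The operator $\nabla_0$ preserves $M$.
The modules $M$, $\mu_0M$ and $\pt^iM'$ are each spanned over $S$ by an $A_F$-basis of $\DD(T)$, so they are saturated in $\DD(T)$.
Hence $\Fil^0M$ is saturated as well.

\begin{thm}\label{thm:range}
Assume that $p\geqslant3$ and that the Hodge--Tate weights of $V$ lie in $[2-p,p-1]$.
Then the inclusion $\cS^\bullet(N)^\Delta\subset\cC^\bullet(T)$ induces isomorphisms $H^k(\cS^\bullet(N)^\Delta)\cong H^k_f(G_F,T)$ for $k=0,1$, and $H^2(\cS^\bullet(N)^\Delta)=0$.
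\end{thm}
\begin{proof}
The assumption on the weights says that
\begin{equation}\label{eq:weights}
\pt^{p-1}M'\subset M\subset\pt^{2-p}M'.
\end{equation}
In particular $\varphi(\mu_0M)\subset\mu_0M$, so $\cS^\bullet(N)^\Delta=[\Fil^0M\to\mu_0M\oplus M\to\mu_0M]$.
Let $Q^\bullet$ be the quotient of $\cC^\bullet(T)$ by this subcomplex.
The terms of the subcomplex are saturated and $p$-adically complete, so the terms of $Q^\bullet$ are torsion-free and $p$-adically separated.
By Lemma \ref{lem:saturation} below, $H^0(Q^\bullet/p)=0$.
It follows that $H^0(Q^\bullet)=0$ and that $H^1(Q^\bullet)$ is torsion-free.
This gives the claim for $k=0$, and it shows that $H^1(\cS^\bullet(N)^\Delta)$ is a saturated submodule of $H^1(G_F,T)$.
By Proposition \ref{prop:abh} and Theorem \ref{thm:main}, this submodule spans $H^1_f(G_F,V)$.
So it equals $H^1_f(G_F,T)$.

For $H^2$, set $\varphi_0:=\mu_0^{-1}\circ\varphi\circ\mu_0$, which maps $M$ into $\pt^{p-1}M'\subset M$.
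Dividing by $\mu_0$, we have to show that $M=\nabla_0M+(1-\varphi_0)M$.
By $p$-adic completeness it suffices to prove this modulo $p$.
As $\varphi_0^n(\mu_0M)\subset\varphi^n(\mu_0)M$, the geometric series shows that $\mu_0M\subset(1-\varphi_0)M$.
By Lemma \ref{lem:nabla} below with $i=p-1$, there is $c\in\ZZ_p^\times$ such that for all $x\in M$,
\[
\varphi_0(x)-c\nabla_0(\varphi_0(x))\in\pt^pM'\subset\pt M\subset pM+\mu_0M.
\]
Therefore $x=(1-\varphi_0)x+\varphi_0(x)$ lies in $\nabla_0M+(1-\varphi_0)M+pM$, as required.
\end{proof}

In the two lemmas used above, $\nabla_0$ plays the role which the Sen operator plays in the study of torsion in the Nygaard filtration (see \cite{Pha24} and the work of T.~Liu discussed there).

\begin{lem}\label{lem:nabla}
We have $\nabla_0(\varphi(M))\subset\pt^{p-1}M'$.
For $i\in\ZZ$, the operator $\nabla_0$ preserves $\pt^iM'$, and it acts on $\pt^iM'/\pt^{i+1}M'$ by the scalar $(1-\chi(\gamma)^i)/p$, which is a unit if $p\nmid i$.
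\end{lem}
\begin{proof}
The first claim holds because $(\gamma-1)\varphi(M)\subset\varphi(\mu_0M)\subset\mu_0\pt^{p-1}M'$.
The element $\gamma(\pt)/\pt$ lies in $1+\mu_0S$, so $\gamma$ acts trivially on $\pt^iM'/\mu_0\pt^iM'$.
Hence $\nabla_0$ preserves $\pt^iM'$.

The function $\pt$ has a simple zero at $q=\zeta_p$, and the map $q\mapsto q^{\chi(\gamma)}$ fixes this point and has derivative $\chi(\gamma)$ there.
So $\gamma(\pt)/\pt\equiv\chi(\gamma)\bmod\pt$.
The quotient $\pt^iM'/\pt^{i+1}M'$ is free over $S/\pt=O_F$, and it is generated by $\pt^i\varphi(M)$.
On it, $\gamma$ therefore acts by $\chi(\gamma)^i$ and $\mu_0$ acts by $-p$.
The formula follows from $\mu_0\nabla_0=\gamma-1$.
\end{proof}

\begin{lem}\label{lem:saturation}
Assume \eqref{eq:weights}.
If $x\in\DD(T)^\Delta$ satisfies $(1-\varphi)x\in M+p\DD(T)$, then $x\in\Fil^0M+p\DD(T)^\Delta$.
\end{lem}
\begin{proof}
We denote reduction modulo $p$ by a bar, and first show that $\bar x\in\overline M$.
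By \eqref{eq:weights}, the module $L:=\mu^{2-p}N$ satisfies $N\subset L\subset\varphi^*L$.
Suppose that $\bar x$ has a pole of exact order $n\geqslant1$ relative to the $\kappa[[\mu]]$-lattice $\overline L$.
Then $\varphi(\bar x)$ has a pole of exact order $pn$ relative to $\overline{\varphi^*L}$.
But $\varphi(\bar x)\in\bar x+\overline N\subset\mu^{-n}\overline{\varphi^*L}$, a contradiction.
So $\bar x\in\overline L$.
The group $\Delta$ acts on the graded pieces of $\overline L/\overline N$ by the non-trivial characters $\bar\chi^{-i}$ with $1\leqslant i\leqslant p-2$.
Hence $\bar x\in\overline N^\Delta=\overline M$.

We may now assume that $x\in M$.
Write $\varphi(x)=v+py$ with $v\in M$ and $y\in\DD(T)$.
Then $py\in\pt^{2-p}M'$, and $p\nabla_0(y)\in M$ by Lemma \ref{lem:nabla} and \eqref{eq:weights}.
By saturation, $y\in\pt^{2-p}M'$ and $\nabla_0(y)\in M$.
The operator $\nabla_0$ acts on the $O_F$-module
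\[
Z:=\pt^{2-p}M'/(M+\varphi(M)),
\]
and it kills the class of $y$.
Filter $Z$ by the images of the $\pt^iM'$.
By \eqref{eq:weights} the filtration is finite, with graded pieces in the range $2-p\leqslant i\leqslant p-2$.
The piece with $i=0$ vanishes because $M'=\varphi(M)+\pt M'$.
So $\nabla_0$ is bijective on $Z$ by Lemma \ref{lem:nabla}, and $y=v'+\varphi(x')$ for some $v',x'\in M$.
Then $\varphi(x-px')=v+pv'\in M$, that is, $x-px'\in\Fil^0M$.
\end{proof}

\subsubsection{Sharpness}

\begin{exam}\label{ex:sharp}
(1) Let $T=\ZZ_p(1-p)$, so that $N=\mu^{p-1}A_F^+(1-p)$.
Here $\Fil^0N=N$, and $1-\varphi$ is bijective on $N$ and on $\mu N$.
So $\cS^\bullet(N)$ is acyclic.
However, $H^1_f(G_F,T)$ contains $H^0(G_F,V/T)\cong\ZZ/p$.

(2) Let $T=\ZZ_p(p)$, so that $N=\mu^{-p}A_F^+(p)$ and $\Fil^0N=A_F^+(p)$.
The map $f\mapsto\operatorname{res}_{\mu=0}(f\,dq/q)$ from $\DD(T)/p=\kappa((\mu))(1)$ to $\kappa$ is $\Gamma_F$-invariant.
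It kills $(1-\varphi)\Fil^0N$ and $(\gamma-1)N$, and it is surjective on $(\mu N)^\Delta$.
So $H^2(\cS^\bullet(N)^\Delta)\neq0$.

(3) We use a Wach module of the type considered in \cite[Appendice A]{Ber04}.
Let $N_0:=A_F^+e\oplus A_F^+f$, with $\varphi(e)=f$ and $\varphi(f)=[p]_q^{-(p+1)}e$, and let $g\in\Gamma_F$ act by
\[
g(e)=\alpha_ge,\qquad g(f)=\varphi(\alpha_g)f,\qquad\alpha_g:=\prod_{n\geqslant0}\varphi^{2n}\bigl(g([p]_q)/[p]_q\bigr)^{p+1}\in1+\mu A_F^+.
\]
This is the Wach module of a crystalline lattice $T_0$ with weights $0$ and $p+1$.
Modulo $p$ we have $[p]_q=\mu^{p-1}$, and the product telescopes to $\alpha_g=\bar\chi(g)\mu/g(\mu)$.
So $\mu e+\mu^pf$ is fixed by $\varphi$ modulo $p$, and it defines a non-zero vector of $T_0/p$ on which $G_F$ acts by $\bar\chi$.

Let $r\in\{-1,p-2\}$ and $T:=T_0(r)$.
The weights of $T$ are $\{-1,p\}$ or $\{p-2,2p-1\}$.
As $0$ is not a weight, $T^{G_F}=0$, whereas $(T/p)^{G_F}\neq0$.
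Hence $H^1_f(G_F,T)$ has non-zero $p$-torsion.

On the other hand, $H^1(\cS^\bullet(N))$ is torsion-free for $N=\mu^{-r}N_0(r)$.
To see this, it suffices to show that $H^0(\cS^\bullet(N)/p)=0$.
Let $ae+bf\in\Fil^0N$.
Then $\varphi(b)$ vanishes to order at least $p+1$ along $[p]_q$, so $b\in\mu^{p+1}A_F^+$.
If this element is non-zero and fixed by $\varphi$ modulo $p$, then $\bar b=\varphi(\bar a)$ and $\bar a=\mu^{1-p^2}\varphi(\bar b)$.
These equations force $\bar b$ to have $\mu$-adic valuation $p$, a contradiction.
Thus neither $H^1(\cS^\bullet(N))$ nor its direct summand $H^1(\cS^\bullet(N)^\Delta)$ is isomorphic to $H^1_f(G_F,T)$.
\end{exam}

\begin{rem}\label{rem:correction}
It is stated in \cite[Introduction]{CGM26} that $H^1(\cS^\bullet(N))\cong H^1_f(G_F,T)$ whenever the weights are non-negative.
Example \ref{ex:sharp}(3) with $r=p-2$ shows that a further hypothesis is needed.
The statement rests on the identification of $H^1(\cS^\bullet(N))$ with the group of extensions of $A_F^+$ by $N$ in \cite[Proposition 4.6]{Abh24}.
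The proof of that identification uses that a lift $e$ of $1\in A_F^+$ satisfies $(1-\varphi)e\in N$, whereas in general one only has $(1-\varphi)e\in N[1/[p]_q]$.
This affects neither the exactness theorems of \cite{CGM26} nor the isomorphism \eqref{eq:abh}.
\end{rem}

\end{document}
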